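\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\om{\omega}
\def\Om{\Omega}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Cov{\mathrm{Cov}}
\def\Pic{\mathrm{Pic}^0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A BK inequality for Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BK inequality bounds the probability that two increasing events occur disjointly by the product of their probabilities. Van den Berg and Jonasson extended it from product measures to weighted random subsets of fixed size. We let the chosen points repel each other. From given sites in the plane a set of fixed size is drawn, with probability proportional to the product of its weights times the $\beta$-th power of the product of its mutual distances.

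We prove that the BK inequality holds for all sites and weights if and only if $\beta\le 2$. For $0<\beta\le2$ the result passes to the two-dimensional one-component plasma and to the $\beta$-ensembles of random matrix theory, in any external potential.

For sites on a line we prove more. Given any observable, the measure is a mixture of systems of independent particles, in each of which the observable has the same mean. This transfers further inequalities from product spaces, among them Talagrand's convex distance inequality with its original constant.
\end{abstract}

\section{Introduction and statement of results}

The following situation shows what kind of question we study.

\smallskip\noindent
{\bf Example.}
Twenty transmitters are to be put up, and a hundred sites are available. To spread them out, the operator draws the twenty sites at random, with probability proportional to the $\beta$-th power of the product of their mutual distances. There are two customers. Each can name the combinations of sites that would give sufficient coverage, and a transmitter can serve only one customer.

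Is the probability that both can be served at most the product of the probabilities that each could be served alone? For $\beta=0$ the answer is known to be yes. We show that it is yes, for every map of the sites and all demands, as long as $\beta\le2$. For every $\beta>2$ it can be no.

\subsection{Definitions, statement of results, and background}\label{sect-defs}

Let $[n]=\{1,\dots,n\}$ and $\Om=\{0,1\}^n$. We identify $\om\in\Om$ with the set $\{i:\om_i=1\}$, and write $\Om_{k,n}$ for the family of $k$-element sets. For a probability measure $\mu$ and a function $F$, the expectation is denoted by $\mu(F)$.

For $A,B\subset\Om$, the event $A\square B$ consists of those $\om$ for which there are disjoint $K,L\subset[n]$ such that every configuration agreeing with $\om$ on $K$ lies in $A$, and every configuration agreeing with $\om$ on $L$ lies in $B$. An event is {\em increasing} if it is closed under taking supersets. For increasing $A$ and $B$,
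$$A\square B=\{K\cup L:\ K\in A,\ L\in B,\ K\cap L=\emptyset\}.$$
A measure $\mu$ is called {\em BK} if
\begin{equation}\label{bk}
\mu(A\square B)\le\mu(A)\mu(B)
\end{equation}
for all increasing $A$ and $B$. Van den Berg and Kesten \cite{BK85} showed that product measures are BK, and Reimer removed the monotonicity assumption.

\begin{thm}[Reimer \cite{R00}]\label{reimer}
Every product measure on $\Om$ satisfies \eqref{bk} for all events $A,B$. Moreover $|A\square B|\le|A\cap\bar B|$, where $\bar B=\{[n]\setminus\om:\om\in B\}$.
\end{thm}

The first substantial class of dependent BK measures was found by van den Berg and Jonasson.

\begin{thm}[\cite{BJ12}]\label{bj}
For every $h\in\R^n$, the probability measure on $\Om_{k,n}$ proportional to $\exp(\sum_i h_i\om_i)$ is BK.
\end{thm}

Later examples include the antiferromagnetic Curie--Weiss model \cite{BG13}, pivotal sampling \cite{Jo13} and certain vertex sets defined by random matchings \cite{Me20}. We consider a model in which the interaction depends on the geometry. Let $\cX$ be the set of $x\in\C^n$ with distinct coordinates, and put $\ell_{ij}=\ell_{ij}(x)=\log|x_i-x_j|$. For $\beta\ge0$, $x\in\cX$ and $h\in\R^n$ let
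\begin{equation}\label{gas}
H(\om)=\sum_i h_i\om_i+\beta\sum_{i<j}\ell_{ij}\,\om_i\om_j,\qquad
P_{\beta,x,h}(\om)=\frac{e^{H(\om)}}{Z}\quad(\om\in\Om_{k,n}),
\end{equation}
where $Z$ normalizes. This is the {\em Coulomb gas} of $k$ particles on the sites $x_1,\dots,x_n$, at inverse temperature $\beta$ and in the external field $h$. For real sites it is called a log-gas or a discrete $\beta$-ensemble; see \cite{F10}. The case $\beta=0$ is the measure of Theorem \ref{bj}.

\begin{thm}\label{main}
If $0\le\beta\le2$, then $P_{\beta,x,h}$ is BK for all $n$, $k$, $x$ and $h$. For every $\beta>2$ this is false already for $n=4$ and $k=2$.
\end{thm}

Our second result says that on a line the dependence can be removed altogether, one observable at a time. Take $k$ disjoint subsets of $[n]$, each with one or two elements, and choose one element from each, independently and with arbitrary probabilities. We call the law of the resulting set a {\em pair measure}.

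\begin{thm}\label{local}
Let $0\le\beta\le2$, let the sites $x_1,\dots,x_n$ be real, and let $\mu=P_{\beta,x,h}$. For every function $F:\Om_{k,n}\to\R$, the measure $\mu$ is a convex combination of pair measures $\nu$, each of which satisfies $\nu(F)=\mu(F)$.
\end{thm}

So an inequality for independent variables holds for $\mu$ as well, provided that it becomes linear in the measure once a single expectation is fixed. The BK inequality is of this kind: fix the probability of $A$. Here is another instance. For nonempty $A\subset\Om_{k,n}$ define the convex distance
$$d(\om,A)=\sup_{\alpha}\ \min_{\om'\in A}\ \sum_{i\in\om\setminus\om'}\alpha_i ,$$
the supremum being over $\alpha\in[0,\infty)^n$ with $\sum\alpha_i^2\le1$.

\begin{cor}\label{tal}
For $\mu$ as in Theorem \ref{local} and all nonempty $A\subset\Om_{k,n}$,
$$\mu\big(e^{d(\cdot,A)^2/4}\big)\le 1/\mu(A).$$
\end{cor}

Section \ref{sect-av} lists the facts from algebraic geometry that we use. Theorem \ref{main} is proved in Section \ref{sect-main}, and Theorem \ref{local} and its corollary in Section \ref{sect-local}. Section \ref{sect-ext} treats continuous gases and products, and discusses what remains open.

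\medskip\noindent
{\bf Remarks and discussion:} \\
(a) A measure is negatively associated (NA) if increasing events that depend on disjoint sets of coordinates are negatively correlated. BK implies NA, but NA does not imply BK \cite{Ma10}. The main source of NA measures is the strong Rayleigh property of \cite{BBL09}, which is not known to imply BK. The measure \eqref{gas} was known to be NA for $\beta=2$, where it is determinantal \cite{L03}, and for $\beta=1$ with real sites, by \cite{P18} and \cite{BBL09}. For general $\beta$ there is no determinantal formula. We reach these values through a comparison between different temperatures (Proposition \ref{compare}). \\
(b) The threshold in Theorem \ref{main} agrees with Jancovici's prediction \cite{Ja81} that the pair correlation of the plasma begins to oscillate at $\beta=2$. \\
(c) Mixtures of pair measures are the key device of \cite{BJ12}. There they are applied after conditioning on the union and intersection of two independent samples, which leaves a uniform measure. For $\beta>0$ the conditioned measure is not uniform, and we work with a single sample instead. Decomposing a measure while conserving an integral is the idea of the localization lemma of Lov\'asz and Simonovits \cite{LS93}. Doing it by small random changes of the external field is the idea of Eldan's stochastic localization \cite{E13}. \\
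(d) For $\beta=0$ a convex distance inequality, with a different constant, is due to Adamczak and Polaczyk \cite{AP23}. As far as we know, Theorem \ref{local} is new even in that case.

\subsection{Some facts about abelian varieties}\label{sect-av}

These facts are needed only in Section \ref{sect-two}. They can be found in \cite[Chapters 2--6]{BL04}; the last one is due to Mumford \cite{Mu66}. Let $T$ be a complex abelian variety of dimension $k$, and $\Pic(T)$ the complex torus of its topologically trivial line bundles.

\begin{itemize}
\item[(F1)] The elements of $\Pic(T)$ are invariant under translations, and only the trivial one has a nonzero holomorphic section. For an abelian subvariety $T'$, the restriction map $\Pic(T)\to\Pic(T')$ is a surjective homomorphism. For a divisor $D$, the map $u\mapsto\cO(D+u)\otimes\cO(D)^{-1}$ is a continuous homomorphism $T\to\Pic(T)$.
\item[(F2)] If $M$ is an ample line bundle, then $\dim H^0(T,M)=(M^k)/k!$, where $(M^k)$ is the self-intersection number. Tensoring with an element of $\Pic(T)$ affects neither ampleness nor this number.
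\item[(F3)] If $M$ is ample, only finitely many translations of $T$ lift to automorphisms of $M$. The group of all lifts (the theta group) is an extension of this finite group by the nonzero scalars, and it acts irreducibly on $H^0(T,M)$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sect-main}

\subsection{A comparison between temperatures}

Fix $n$ and $k$. Let $\cC_\beta$ be the closure of $\{P_{\beta,x,h}:x\in\cX,\ h\in\R^n\}$ in the simplex of probability measures on $\Om_{k,n}$. The central step is that the expectations of any {\em two} real observables can be reproduced exactly at any lower temperature, if we may move the sites and change the field.

\begin{prop}\label{compare}
Let $0\le\beta\le\beta'$ and $F:\Om_{k,n}\to\C$. For every $\mu\in\cC_\beta$ there is a $\mu'\in\cC_{\beta'}$ with $\mu'(F)=\mu(F)$.
\end{prop}

It then remains to treat the endpoint.

\begin{prop}\label{two}
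Every measure in $\cC_2$ is BK.
\end{prop}

We first deduce the theorem. The propositions are proved in Sections \ref{sect-compare} and \ref{sect-two}.

\subsection{Proof that Propositions \ref{compare} and \ref{two} imply Theorem \ref{main}}\label{sect-deduce}

\begin{proof}
Let $\beta\le2$ and $\mu=P_{\beta,x,h}$. Let $A,B$ be increasing, and put $a=\mu(A)$. Apply Proposition \ref{compare}, with $\beta'=2$, to
$$F=1_A+\sqrt{-1}\,(1_{A\square B}-a1_B).$$
We get $\mu'\in\cC_2$ with $\mu'(A)=a$ and
$$\mu(A\square B)-\mu(A)\mu(B)=\mu'(A\square B)-\mu'(A)\mu'(B).$$
The right side is at most $0$ by Proposition \ref{two}.

For $\beta>2$, place two particles on the corners of a unit square, with $h=0$. Each corner is occupied with probability $1/2$. Two given opposite corners are both occupied with probability $2^{\beta/2}/(4+2\cdot2^{\beta/2})$, which exceeds $1/4$.
\end{proof}

\noindent
{\bf Remark:} A M\"obius transformation of the sites only changes $h$. So this counterexample can be moved to the real line, and the range of $\beta$ in Theorem \ref{local} is also optimal.

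\subsection{Proof of Proposition \ref{compare}}\label{sect-compare}

The idea is as follows. An increase of $\beta$ can be undone, on average, by adding a Gaussian field with covariance $-\ell_{ij}$ to $h$. Such a field has two real components at each point of the plane. We keep only one of them, chosen so that it does not affect a prescribed observable, and double its variance. The error that this makes turns out to be a motion of the sites. We implement this by a maximum principle.

We may assume $k\ge2$, since otherwise the measures do not depend on $\beta$. For $\xi\in\C^n$ let $\partial_\xi$ be the derivative in $x$ in the direction $\xi$, so that
$$\partial_\xi\ell_{ij}=\Re\frac{\xi_i-\xi_j}{x_i-x_j}.$$
Put $L(x)=1+\max_{i\ne j}|\ell_{ij}(x)|$.

\begin{lem}\label{key}
For every $\eta\in(0,1)$ there is a constant $C=C(n,\eta)$ with the following property. For all $x\in\cX$ and $c\in\R^n$ there are a real positive semidefinite matrix $Q$ with $Qc=0$ and a vector $\xi\in\C^n$ such that
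\begin{equation}\label{key-eq}
|\ell_{ij}+Q_{ij}+\partial_\xi\ell_{ij}|\le\eta\qquad(i\ne j),
\end{equation}
and such that all the numbers $|Q_{ij}|$ and $|\partial_\xi\ell_{ij}|$ are at most $CL(x)$.
\end{lem}

\begin{proof}
Translate so that $x_1=0$. Put $s=\eta/(2n+2)$, $R=e^{L(x)}/s$ and $\delta=se^{-L(x)}$. Then $|x_j|\le sR$, and distinct sites are at distance at least $\delta/s$. Let $G$ be the disc $\{|y|<R\}$ with the discs of radius $\delta$ around the sites removed. Write $a_j(y)=1/(y-x_j)$. Integrals over $G$ are with respect to area. We claim that, for $i\ne j$,
\begin{equation}\label{green}
\Big|\frac1{2\pi}\int_G\Re(a_i\bar a_j)-\log R+\ell_{ij}\Big|\le\eta .
\end{equation}
Indeed, $\Re(a_i\bar a_j)=\nabla\log|y-x_i|\cdot\nabla\log|y-x_j|$. By Green's formula its integral over the whole disc equals
$$-2\pi\ell_{ij}+\oint_{|y|=R}\log|y-x_i|\ \partial_\nu\log|y-x_j| .$$
The normal derivative here is positive and has integral $2\pi$, and $\log|y-x_i|$ differs from $\log R$ by at most $2s$ on the circle. On each removed disc one of $|a_i|,|a_j|$ is at most $2s/\delta$, and the other has integral at most $2\pi\delta$. So the left side of \eqref{green} is at most $2s+2ns=\eta$.

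Choose a measurable $\phi:G\to\C$ with $|\phi|=1$ such that $\phi\sum_jc_ja_j$ is purely imaginary everywhere. Define
$$Q_{ij}=\frac1\pi\int_G\Re(\phi a_i)\,\Re(\phi a_j),\qquad \zeta_i=\frac1{2\pi}\int_G\phi^2a_i .$$
Then $Q$ is positive semidefinite and $Qc=0$. For $i\ne j$ we have the identities
$$2\,\Re(\phi a_i)\,\Re(\phi a_j)=\Re(a_i\bar a_j)+\Re(\phi^2a_ia_j),\qquad a_ia_j=\frac{a_i-a_j}{x_i-x_j}.$$
They give
$$Q_{ij}=\frac1{2\pi}\int_G\Re(a_i\bar a_j)+\partial_\zeta\ell_{ij}.$$
By \eqref{green}, inequality \eqref{key-eq} holds with $\xi=-\zeta-(\log R)\,x$. Finally,
$$Q_{ii}\le\frac1\pi\int_G|a_i|^2\le2\log(2R/\delta)=4L(x)+2\log(2/s^2).$$
This bounds all entries of $Q$, and then \eqref{key-eq} bounds $\partial_\xi\ell_{ij}$.
\end{proof}

\noindent
{\bf Remark:} The formula for $\zeta$ is the classical one for an infinitesimal quasiconformal deformation of the plane \cite{Ah66}.

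\smallskip
The next lemma provides continuity in $\beta$, uniformly in the sites.

\begin{lem}\label{snow}
If $x\in\cX$ and $n|t-1|\le1/2$, there is an $x'\in\cX$ with $|\ell_{ij}(x')-t\ell_{ij}(x)|\le2n|t-1|$ for all $i\ne j$.
\end{lem}

\begin{proof}
Take a spanning tree of minimal total length on the points $x_i$. Define $x'$ by replacing each edge vector $e$ by $e|e|^{t-1}$. Let $r=|x_i-x_j|$. By minimality, every edge on the path between $x_i$ and $x_j$ has length at most $r$. Since $|s^t-s|\le|t-1|$ for $0<s\le1$ and $t\ge1/2$, summing over this path gives
$$\big|x_i'-x_j'-r^{t-1}(x_i-x_j)\big|\le r^t\sum_e\big|(|e|/r)^t-|e|/r\big|\le n|t-1|\,r^t .$$
The claim follows by taking logarithms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
The set $\{\mu'(F):\mu'\in\cC_{\beta'}\}$ is compact, and $P_{0,x,h}$ is the limit of $P_{\beta,x,h}$ as $\beta\downarrow0$. So we may assume $\beta>0$. After subtracting a constant from $F$, it suffices to show that for every $F$ with $|F|\le1$ the function
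$$\rho(\beta)=\min_{\mu\in\cC_\beta}|\mu(F)|$$
is non-increasing on $(0,\infty)$.

By Lemma \ref{snow} with $t=\beta/\beta'$, for $\beta'$ near $\beta$ every $H$ of the form \eqref{gas} at $\beta$ is uniformly within $nk^2|\beta-\beta'|$ of one at $\beta'$, and conversely. Hence $\rho$ is continuous. It is therefore enough to prove $\rho(\beta_1)\le\rho(\beta_0)$ under the assumption that $0<\beta_0<\beta_1$ and $\rho>0$ on $[\beta_0,\beta_1]$.

Let $m(\beta,x,h)=P_{\beta,x,h}(F)$. For $\beta\in[\beta_0,\beta_1]$ this is a smooth function without zeros. Fix $\eta\in(0,1)$, and put
$$\Psi(x,h)=1+\sum_ih_i^2+\sum_{i<j}\ell_{ij}^2 .$$
We first attach a differential operator $\cL$ to each point $(\beta,x,h)$ with $\beta\in[\beta_0,\beta_1]$. Its coefficients are constants, and it will be evaluated only at that point.

Multiply $F$ by a complex number of modulus one so that $m>0$ at the point; this does not change the function $|m|$. Write $\partial_i=\partial/\partial h_i$. Let $c_i=\Im\partial_im$ and $p_i=P_{\beta,x,h}(\om_i=1)$, and take $Q$ and $\xi$ from Lemma \ref{key}. Define
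$$\cL_0=\partial_\beta+\frac1\beta\,\partial_\xi+\frac12\sum_{i,j}Q_{ij}\partial_i\partial_j-\frac12\sum_iQ_{ii}\partial_i,
\qquad \cL=\cL_0+\sum_{i,j}Q_{ij}p_j\partial_i .$$
Since $\om_i^2=\om_i$, we have $\cL_0e^{H(\om)}=\mathcal E(\om)e^{H(\om)}$, where
$$\mathcal E(\om)=\sum_{i<j}(\ell_{ij}+Q_{ij}+\partial_\xi\ell_{ij})\,\om_i\om_j,\qquad|\mathcal E|\le k^2\eta/2 .$$
Apply $\cL_0$ to $mZ=\sum_\om F(\om)e^{H(\om)}$, and use $\partial_jZ=p_jZ$. The result is
$$\cL m=P_{\beta,x,h}(F\mathcal E)-m\,P_{\beta,x,h}(\mathcal E).$$
Because $m>0$ at the point and $Qc=0$, the chain rule gives
\begin{equation}\label{Lm}
\cL|m|=\Re\cL m+\frac1{2m}\sum_{i,j}Q_{ij}c_ic_j=\Re\cL m\le k^2\eta .
\end{equation}
Further, $L(x)\le2\sqrt\Psi$. So the bounds in Lemma \ref{key} show that
\begin{equation}\label{LPsi}
\cL\Psi\le\lambda\Psi ,
\end{equation}
with a constant $\lambda$ that depends only on $n$, $\eta$ and $\beta_0$.

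Now let $\varepsilon>0$, and consider on $[\beta_0,\beta_1]\times\cX\times\R^n$ the function
$$U=|m|+\varepsilon e^{-\lambda\beta}\Psi-2k^2\eta\beta .$$
It is invariant under translations of $x$, and its sublevel sets are compact once we fix $x_1=0$. So it attains its minimum. Suppose this happens at a point with $\beta<\beta_1$, and take the operator $\cL$ of that point. There $\partial_\beta U\ge0$, the first derivatives in $x$ and $h$ vanish, and the Hessian in $h$ is positive semidefinite. Hence $\cL U\ge0$. But \eqref{Lm} and \eqref{LPsi} give $\cL U\le-k^2\eta$, a contradiction.

So the minimum is attained at $\beta=\beta_1$. Consequently, for all $x$ and $h$,
$$\rho(\beta_1)-2k^2\eta\beta_1\le|m(\beta_0,x,h)|+\varepsilon e^{-\lambda\beta_0}\Psi(x,h)-2k^2\eta\beta_0 .$$
Let $\varepsilon\to0$, then $\eta\to0$, and take the infimum over $x$ and $h$. This gives $\rho(\beta_1)\le\rho(\beta_0)$.
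\end{proof}

\subsection{Proof of Proposition \ref{two}}\label{sect-two}

As in Reimer's proof of Theorem \ref{reimer}, we bound the size of $A\square B$ by producing linearly independent vectors. To do so we first turn the probabilities into dimensions.

\begin{proof}
The set of BK measures is closed, so it suffices to consider $P=P_{2,x,h}$, and we may assume $1\le k<n$. By Vandermonde's formula,
\begin{equation}\label{det}
P(S)\ \text{ is proportional to }\ |\det V_S|^2 ,
\end{equation}
where $V$ is the $n\times k$ matrix with rows $r_i=e^{h_i/2}(1,x_i,\dots,x_i^{k-1})$, and $V_S$ consists of the rows in $S$. From now on we use only \eqref{det}. By a small perturbation and a rescaling we may assume that all $\det V_S$ are nonzero and that the entries of $V$ lie in the ring $\Gamma$ of Gaussian integers.

\smallskip\noindent
{\em Step 1: An arrangement whose vertices have law $P$.}
Let $E=\C/\Gamma$ and $T=\C^k/\Gamma^k$. Define $\pi_i:T\to E$ by $\pi_i(u)=r_i\cdot u$, and write $\pi_K=(\pi_i)_{i\in K}$. For $|K|\le k$ the map $\pi_K$ is a surjective submersion, and for $|K|=k$ it is a covering of degree $|\det V_K|^2$. For $|K|=k+1$ its image is a proper subtorus.

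We can therefore choose points $t_i\in E$ such that no $k+1$ of the divisors $D_i=\pi_i^{-1}(t_i)$ have a common point. For $|K|\le k$, the set $D_K=\bigcap_{i\in K}D_i$ is a transversal intersection. It is a finite disjoint union of translates of an abelian subvariety $T_K$ of dimension $k-|K|$. Here $D_\emptyset=T$.

For $|S|=k$ we call the $|\det V_S|^2$ points of $D_S$ {\em vertices of type $S$}. Let $\cV$ be the set of all vertices, $N=|\cV|$, and let $\cV_A$ be the set of vertices with type in $A$. Then $P(A)=|\cV_A|/N$.

\smallskip\noindent
{\em Step 2: Interpolation at the vertices.}
By (F1) we can choose $\alpha\in\Pic(T)$ whose restriction to $T_K$ is nontrivial for every $K$ with $|K|<k$. Let
$$M=\cO(D_1+\dots+D_n)\otimes\alpha,\qquad\cH=H^0(T,M).$$
The divisor $\sum D_i$ is the pull-back of an ample divisor on $E^n$ under the finite map $\pi_{[n]}$, so $M$ is ample. Each $D_i$ is disjoint from a translate of itself. Hence $(M^k)=k!\,N$, and $\dim\cH=N$ by (F2). We claim:

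\begin{itemize}
\item[($*$)] If $|K|\le k$ and $\sigma\in\cH$ vanishes at all vertices in $D_K$, then $\sigma$ vanishes on $D_K$.
\end{itemize}

\noindent
This is trivial for $|K|=k$, and we use downward induction. Let $|K|<k$ and let $Y$ be a component of $D_K$. By induction $\sigma$ vanishes on the divisors $D_i\cap Y$, $i\notin K$. These are reduced and have no common components. So $\sigma|_Y$ comes from a section of
$$\big(M\otimes\cO(-\textstyle\sum_{i\notin K}D_i)\big)\big|_Y\cong\alpha|_Y .$$
The isomorphism holds because, for $i\in K$, the map $\pi_i$ is constant on $Y$ and hence $\cO(D_i)|_Y$ is trivial. By (F1) this section is zero, which proves ($*$).

Trivialize the pull-back of $M$ to $\C^k$, so that $\cH$ becomes a space of entire functions. For $z\in\C^k$ let $e_z\in\cH^*$ be evaluation at $z$. It depends holomorphically on $z$, and is multiplied by a nonzero scalar when $z$ is shifted by an element of $\Gamma^k$. Fix a representative in $\C^k$ of each vertex. By ($*$) with $K=\emptyset$, the $N$ vectors $e_p$, $p\in\cV$, span $\cH^*$. So they form a basis.

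For an increasing event $A$ and $u\in\C^k$ put
$$W_A(u)=\mathrm{span}\{e_{p+u}:p\in\cV_A\}.$$
By (F1) we can write $M=\cO(\sum_i(D_i+u))\otimes\alpha_u$, where $\alpha_u\to\alpha$ as $u\to0$. The condition imposed on $\alpha$ is open, so for small $u$ statement ($*$) also holds for the translated arrangement. If $K\in A$, then all vertices in $D_K$ belong to $\cV_A$. Hence, for small $u$,
\begin{equation}\label{span}
K\in A\ \text{ and }\ z\in D_K+u\quad\Longrightarrow\quad e_z\in W_A(u).
\end{equation}

\smallskip\noindent
{\em Step 3: Disjoint occurrence forces an intersection.}
Let $A,B$ be increasing, and write $a=|\cV_A|$, $b=|\cV_B|$, $c=|\cV_{A\square B}|$. Let $p\in\cV_{A\square B}$. Its type is a disjoint union of some $K\in A$ and $L\in B$. Define $z_p(u)$ by the $k$ independent linear equations
$$r_i\cdot z_p(u)=r_i\cdot p\quad(i\in K),\qquad r_i\cdot z_p(u)=r_i\cdot(p+u)\quad(i\in L).$$
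Then $z_p(u)$ lies in $D_K\cap(D_L+u)$, and it tends to $p$ as $u\to0$. So for small $u$ the $c$ vectors $e_{z_p(u)}$ are linearly independent, and by \eqref{span} they lie in $W_A(0)\cap W_B(u)$. Therefore
\begin{equation}\label{rank}
\dim\big(W_A(0)+W_B(u)\big)\le a+b-c
\end{equation}
for small $u$. This inequality says that certain minors vanish, and these are entire functions of $u$. So \eqref{rank} holds for {\em all} $u\in\C^k$.

\smallskip\noindent
{\em Step 4: Averaging.}
Let $\mathcal G$ consist of the elements of the theta group that act on $\cH^*$ with determinant $1$. By (F3) it is finite and acts irreducibly. Each $g\in\mathcal G$ lifts a translation, so there is a $u$ such that $ge_z$ is a nonzero multiple of $e_{z+u}$ for all $z$. Thus $W_B(u)=gW_B(0)$ has dimension $b$, and \eqref{rank} gives
$$\dim\big(W_A(0)\cap gW_B(0)\big)\ge c .$$
Give $\cH^*$ a $\mathcal G$-invariant inner product, and let $\Pi_A,\Pi_B$ be the orthogonal projections onto $W_A(0)$ and $W_B(0)$. It follows that $c\le\mathrm{tr}(\Pi_A\,g\Pi_Bg^{-1})$ for all $g\in\mathcal G$. By Schur's lemma the average of $g\Pi_Bg^{-1}$ is $b/N$ times the identity. Hence $c\le ab/N$, which is \eqref{bk}. This proves Proposition \ref{two}, and with it Theorem \ref{main}.
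\end{proof}

\noindent
{\bf Remark:} The trace estimate in Step 4 is of the kind familiar from the uncertainty principle of Donoho and Stark \cite{DS89}.

\section{Proof of Theorem \ref{local}}\label{sect-local}

The pair measures form a compact set, and by Carath\'eodory's theorem the number of terms in the convex combination can be bounded. So the conclusion of the theorem is preserved under limits of $\mu$, and we may assume $0<\beta<2$.

Let $\cM$ be the closure of the set of measures $P_{\beta,x,h}$ with real sites. We prove the conclusion for all measures in $\cM$, by induction on $n$. The case $n\le1$ is trivial. Two properties of $\cM$ will be used.

First, by Theorem \ref{main}, all $\mu\in\cM$ satisfy $\Cov(\om_j,\om_l)\le0$ for $j\ne l$.

Second, conditioning $P_{\beta,x,h}$ on the value of $\om_i$ amounts to letting $h_i\to\pm\infty$, and gives a gas of the same kind on the other sites. So if we condition $\mu\in\cM$ on a value of $\om_i$ of positive probability, we obtain a measure in $\cM$, and its marginal on the other sites lies in the corresponding class for $n-1$ sites.

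\subsection{A second-order identity}

Let $X\subset[n]$ contain $1$. For distinct reals $y_j$ and arbitrary reals $g_j$, $j\in X$, put
$$H_{y,g}(\om)=\sum_{j\in X}g_j\om_j+\beta\sum_{j<l,\ j,l\in X}\log|y_j-y_l|\,\om_j\om_l .$$
Fix a base point $(y^0,0)$, and let $t_j=1/(y^0_1-y^0_j)$ for $j\in X\setminus\{1\}$. Sums over $j$ below run over this set. For real $\lambda_1,\lambda_2$ define the constant vector fields
$$D_1=\partial_{y_1}-\frac\beta2\sum_jt_j\partial_{g_j}+\lambda_1\partial_{g_1},\qquad
D_2=\sum_jt_j\partial_{g_j}+\lambda_2\partial_{g_1}.$$
Put $\gamma=\beta(2-\beta)/4$, which is positive.

\begin{lem}\label{second}
There is a constant vector field $D_0$ such that, at the base point,
$$(D_1^2+\gamma D_2^2+D_0)\,e^{H_{y,g}(\om)}=0\qquad\text{for all }\om .$$
\end{lem}

\begin{proof}
Write $H=H_{y,g}(\om)$, $\Theta=\sum_jt_j\om_j$ and $\Xi=\sum_jt_j^2\om_j$. At the base point we have $\partial_{y_1}H=\beta\om_1\Theta$ and $\partial_{y_1}^2H=-\beta\om_1\Xi$. Using $(2\om_1-1)^2=1$, we find
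\begin{align*}
e^{-H}D_1^2e^H&=\tfrac14\beta^2\Theta^2+\beta\lambda_1\om_1\Theta+\lambda_1^2\om_1-\beta\om_1\Xi,\\
e^{-H}D_2^2e^H&=\Theta^2+2\lambda_2\om_1\Theta+\lambda_2^2\om_1 .
\end{align*}
Let $D=-\sum_jt_j\partial_{y_j}$. Since $t_j-t_l=(y^0_j-y^0_l)t_jt_l$,
$$e^{-H}De^H=\beta\om_1\Xi-\tfrac12\beta(\Theta^2-\Xi).$$
In $e^{-H}(D_1^2+\gamma D_2^2+D)e^H$ the terms in $\Theta^2$ and in $\om_1\Xi$ cancel. What remains is a linear combination of $\om_1\Theta$, $\om_1$ and $\Xi$. Each of these is a first derivative of $H$, so they can be cancelled by adding a constant vector field to $D$.
\end{proof}

\noindent
{\bf Remark:} The field $D$ generates the Loewner flow. For $\beta=2$ and $\lambda_1=0$ the lemma is a form of the differential equation satisfied by the conformal blocks of the Gaussian free field; see \cite{PW19}.

\subsection{Proof that an extremal measure splits off a pair}

\begin{proof}[Proof of Theorem \ref{local}]
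Let $\mu_0\in\cM$ and $a=\mu_0(F)$. Let $\cQ$ be the convex hull of the pair measures $\nu$ with $\nu(F)=a$; it is compact. Suppose that $\mu_0\notin\cQ$. Then there is a function $G$ with $\mu_0(G)>1$ and $\nu(G)\le0$ for all $\nu\in\cQ$. Let $\mu$ maximize the strictly convex function
$$J(\mu)=\mu(G)+\sum_\om\mu(\om)^2$$
over the compact set $\{\mu\in\cM:\mu(F)=a\}$. Then $\mu(G)>0$, so $\mu\notin\cQ$. We derive a contradiction.

\smallskip\noindent
{\em Step 1: Two reductions.}
Suppose that $\mu=\pi\otimes\mu'$, where $\pi$ is a pair measure on one or two sites and $\mu'$ is a measure on the remaining sites. By the conditioning property, $\mu'$ belongs to the class $\cM$ for those sites. Apply the induction hypothesis to $\mu'$ and to the function obtained by averaging $F$ over $\pi$. This gives $\mu\in\cQ$. So $\mu$ has no such factorization. In particular, no $\om_i$ is almost surely constant.

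Next, $\Cov(F,\om_i)\ne0$ for all $i$. Otherwise $\mu$ would be a proper mixture of its two conditionings on $\om_i$. Both lie in $\cM$ and give $F$ the mean $a$, which contradicts the strict convexity of $J$.

\smallskip\noindent
{\em Step 2: Deforming the closest sites.}
Write $\mu=\lim P_{\beta,x^m,h^m}$. Affine changes of the sites do not affect these measures. After passing to a subsequence and relabelling, we may therefore assume that $x_1^m=0$, that $x_2^m=1$, and that all distances between sites are at least $1$. We may also assume that $x_j^m$ converges, to $y_j^0$ say, for $j$ in a set $X\supset\{1,2\}$, and that $|x_j^m|\to\infty$ for $j\notin X$. The numbers $y_j^0$ are distinct.

For $(y,g)$ near $(y^0,0)$ define
$$\mu_{y,g}(\om)=\frac{\mu(\om)\exp\big(H_{y,g}(\om)-H_{y^0,0}(\om)\big)}{Z(y,g)} ,$$
where $Z(y,g)$ normalizes. Then $\mu_{y,g}\in\cM$. Indeed, it is the limit of the gases obtained by replacing $x_j^m$ by $y_j$ and $h_j^m$ by $h_j^m+g_j$ for $j\in X$, because $|y_j-x_l^m|/|x_j^m-x_l^m|\to1$ for $l\notin X$.

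At the base point, $\partial_{g_1}\mu_{y,g}(F)=\Cov(F,\om_1)\ne0$. So the equation $\mu_{y,g}(F)=a$ defines a smooth hypersurface, and we can choose $\lambda_1,\lambda_2$ such that $D_1$ and $D_2$ are tangent to it at the base point. On this hypersurface $J(\mu_{y,g})$ is maximal at the base point. Hence there is a Lagrange multiplier $\tau$ such that
$$\tilde J=J(\mu_{y,g})-\tau\mu_{y,g}(F)$$
has zero gradient there, and satisfies $D_1^2\tilde J\le0$ and $D_2^2\tilde J\le0$.

Take $D_0$ from Lemma \ref{second}, and let
$$\cA=D_1^2+\gamma D_2^2+D_0+2(D_1Z)D_1+2\gamma(D_2Z)D_2 ,$$
with the coefficients evaluated at the base point, where $Z=1$. By the lemma, $D_1^2+\gamma D_2^2+D_0$ annihilates both $Z\mu_{y,g}(\om)$ and $Z$ at this point. The product rule then gives $\cA\mu_{y,g}(\om)=0$ for all $\om$. Therefore
$$0\ge\cA\tilde J=2\sum_\om\Big(\big(D_1\mu_{y,g}(\om)\big)^2+\gamma\big(D_2\mu_{y,g}(\om)\big)^2\Big).$$
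Since $\gamma>0$, we conclude that $D_2\mu_{y,g}(\om)=0$ for all $\om$. This means that
\begin{equation}\label{const}
\lambda_2\om_1+\sum_{j\in X\setminus\{1\}}t_j\om_j\quad\text{is $\mu$-almost surely constant.}
\end{equation}

\smallskip\noindent
{\em Step 3: A pair splits off.}
Write the sum in \eqref{const} as $\sum_{j\in[n]}b_j\om_j$, with $b_j=0$ for $j\notin X$. As the number of particles is fixed,
$$0=\mathrm{Var}\Big(\sum_jb_j\om_j\Big)=-\sum_{j<l}(b_j-b_l)^2\,\Cov(\om_j,\om_l).$$
All these covariances are nonpositive, so $b_j=b_l$ whenever $\Cov(\om_j,\om_l)\ne0$.

Let $j\in X\setminus\{1\}$. Since $\om_j$ is not constant while $\sum_l\om_l$ is, there is an $l\ne j$ with $\Cov(\om_j,\om_l)\ne0$. The numbers $t_j$ are distinct and nonzero, so necessarily $l=1$ and $t_j=\lambda_2$. This can hold for only one $j$. Thus $X=\{1,2\}$, and by \eqref{const} the sum $\om_1+\om_2$ is constant. By Step 1 it equals $1$.

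Under $P_{\beta,x^m,h^m}$, moving a particle from site $1$ to the empty site $2$ multiplies the probability by $e^{h_2^m-h_1^m}(1+o(1))$, whatever the positions of the other particles, because all other sites tend to infinity. So under $\mu$ the pair $(\om_1,\om_2)$ is independent of the other coordinates. This is a factorization of the kind excluded in Step 1, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tal}]
Apply Theorem \ref{local} with $F=1_A$. Each of the resulting pair measures $\nu$ is a product measure on a product $\Sigma$ of $k$ spaces with at most two points. For $\om\in\Sigma$, the number $d(\om,A\cap\Sigma)$ is Talagrand's convex distance in this product space, and it is at least $d(\om,A)$. By Talagrand's inequality for product measures \cite[Theorem 4.1.1]{T95},
$$\nu\big(e^{d(\cdot,A)^2/4}\big)\le1/\nu(A)=1/\mu(A).$$
Now average over $\nu$.
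\end{proof}

\section{Some extensions of Theorem \ref{main}}\label{sect-ext}

\subsection{Continuous gases}

Let $\sigma$ be a Borel probability measure on $\C$, and let $P$ be the law of $\{z_1,\dots,z_k\}$ under the probability measure proportional to
$$\prod_{i<j}|z_i-z_j|^\beta\,\prod_id\sigma(z_i).$$
We assume that this expression has finite, positive mass. Absolutely continuous $\sigma$ give the one-component plasma in an arbitrary external potential. Measures $\sigma$ on a line or a circle give the $\beta$-ensembles, among them the eigenvalues of the Gaussian and circular orthogonal and unitary ensembles.

Call a family $A$ of finite subsets of $\C$ an increasing event if it is closed under taking finite supersets and, for each $j$, the set of $(z_1,\dots,z_j)$ with $\{z_1,\dots,z_j\}\in A$ is Borel. Define $A\square B$ as the family of disjoint unions of a member of $A$ and a member of $B$.

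\begin{thm}
If $0<\beta\le2$, then $P(A\square B)\le P(A)P(B)$ for all increasing events $A$ and $B$.
\end{thm}

\begin{proof}
Draw $n$ independent points from $\sigma$ and use them as sites, with $e^{h_i}$ equal to the multiplicity of the site. For large $n$ there are at least $k$ distinct sites, and by Theorem \ref{main} the resulting gas $P_n$ is BK. For every event $C$, the number $P_n(C)$ is a ratio of two $U$-statistics with integrable kernels. By Hoeffding's strong law \cite{H61}, $P_n(C)\to P(C)$ almost surely. Apply this to $A$, $B$ and $A\square B$.
\end{proof}

For $\sigma$ on a line the same argument extends Corollary \ref{tal} to every measurable $A$ with $P(A)>0$ for which $d(\cdot,A)$ is measurable. Indeed, restricting $A$ to the sampled sites can only increase the distance.

\subsection{Products}

A product of measures of the form \eqref{gas}, with possibly different parameters $\beta\le2$, is again BK. Take $F$ as in Section \ref{sect-deduce}. Apply Proposition \ref{compare} to one factor at a time, with $F$ averaged over the other factors. This reduces the claim to a product of measures with $\beta=2$. Such a product has the form \eqref{det} with a block diagonal matrix $V$, so the proof in Section \ref{sect-two} applies. Theorem \ref{local} extends to products in the same way, one factor at a time.

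\subsection{Some ideas for further generalizations}

A measure $\mu$ on $\Om$ is {\em strongly Rayleigh} if $f(z)=\sum_\om\mu(\om)\prod_iz_i^{\om_i}$ has no zeros with all $\Im z_i>0$. Such measures are NA \cite[Theorem 4.9]{BBL09}. We have not been able to decide whether they are all BK. They do become BK after thinning.

\begin{prop}
Draw a set from a strongly Rayleigh measure, and keep each of its elements independently with probability $1/2$. The law of the resulting set is BK.
\end{prop}

\begin{proof}
Let $K$ be the set of elements kept and $L$ the set of elements discarded. The pair $(K,L)$ has generating polynomial $f((z+z')/2)$, so its law is strongly Rayleigh and hence NA. Given $K\cup L$, the set $K$ is a uniform random subset of it. Apply the second statement of Theorem \ref{reimer} to the cube of these subsets, and then use NA. For increasing $A$ and $B$ this gives
$$\Pr(K\in A\square B)\le\Pr(K\in A,\ L\in B)\le\Pr(K\in A)\Pr(L\in B).$$
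Finally, $K$ and $L$ have the same law.
\end{proof}

Pair measures alone cannot settle the general question, because the conclusion of Theorem \ref{local} fails for the uniform spanning tree of $K_4$, which is strongly Rayleigh. To see this, take $F=1_{\{S\}}-1_{\{S'\}}$ with $S=\{12,23,34\}$ and $S'=\{13,14,24\}$. A pair measure supported on trees and charging both $S$ and $S'$ would have to pair the edge $14$ with both $12$ and $34$. We do not know whether Theorem \ref{local} holds for arbitrary sites in the plane. If it does, then Theorem \ref{main} would follow from it by Reimer's theorem, and the convex distance inequality would extend to the plasma.

\end{document}
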